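\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\dev}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Op}{Op}

\title{Convergence of the Israel--Stewart equations\\ to the Euler and Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
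We justify the hydrodynamic limits of the three dimensional Israel--Stewart equations of relativistic fluids, with shear and bulk viscosity, in Sobolev spaces. As the relaxation times vanish, solutions converge to any given smooth relativistic Euler flow, and the first correction is the Navier--Stokes one. At low Mach number they converge to incompressible Navier--Stokes flows of arbitrary size, for all times if the limit is global. As the speed of light tends to infinity, they converge to compressible Navier--Stokes flows. In general the system has no Friedrichs symmetrizer. The proofs use instead a right symmetrizer which gives a conservative-dissipative form at equilibrium, and whose frequency dependent part is of the size of the viscous stress.
\end{abstract}

\noindent\emph{Keywords:} Israel--Stewart equations, relaxation limit, Navier--Stokes equations, right symmetrizer, conservative-dissipative form.

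\section{Introduction}
This paper concerns singular limits of the Cauchy problem for a viscous relativistic fluid on the torus $\T^3$:
\begin{equation}\label{cons}
\partial_\alpha T^{\alpha\beta}=0,\qquad T^{\alpha\beta}=e\,u^\alpha u^\beta+(P(e)+\Pi)(g^{\alpha\beta}+u^\alpha u^\beta)+\pi^{\alpha\beta},
\end{equation}
with $(t,x)\in[0,\infty)\times\T^3$ and $g=\diag(-1,1,1,1)$. Here $e$ is the energy density, $P$ is the pressure, and $u=(\gamma,v)$, with $\gamma=\sqrt{1+|v|^2}$, is the four-velocity. The bulk stress $\Pi$ is a scalar, and the shear stress $\pi$ is a symmetric traceless tensor on $u^\perp$. We write $y=(\Pi,\pi)$ and $h=e+P$. For $y=0$, (\ref{cons}) is the relativistic Euler system.

In the theory of M\"uller, Israel and Stewart \cite{Mul,IS}, the stresses are independent unknowns which obey relaxation equations. We take these in the general form
\begin{equation}\label{relax}
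\begin{cases}
D_0\Pi+a_1\theta+a_2\,\pi:G+\e^{-1}R_\Pi=0,\\[2pt]
D_0\pi+2b_0\dev{G}+(b_1\theta+b_2\,\pi:G)\pi+b_3\dev{\pi G}+b_4\dev{\pi G^T}+\e^{-1}R_\pi=0.
\end{cases}
\end{equation}
Here $D_0=u^\alpha\partial_\alpha$, and derivatives of tensors are projected on $u^\perp$. The matrix $G$ is the velocity gradient on $u^\perp$, $\theta$ is its trace, and $\dev{\cdot}$ is the symmetric traceless part. The scalars $a_i,b_i$ and the source $R$ are smooth functions of $(e,y)$, with
\[
R=(R_\Pi,R_\pi)=\Big(\frac{\Pi}{\tau_\Pi(e)},\frac{\pi}{\tau_\pi(e)}\Big)+O(|y|^2).
\]
The parameter $\e\in(0,1]$ is the Knudsen number. The viscosities are $\e\zeta$ and $\e\eta$, where $\zeta(e)=a_1\tau_\Pi$ and $\eta(e)=b_0\tau_\pi$ at $y=0$. This class contains the equations of \cite{IS} without heat conduction. It also contains those of \cite{DNMR} in the form used for heavy ion collisions \cite{BDHNR}, with or without the coupling of $\pi$ to the vorticity.

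The system is meant to be a causal replacement for the Navier--Stokes equations, and it is expected to reproduce classical fluid mechanics in three regimes. We prove that it does.
\begin{itemize}
\item[(a)] As $\e\to0$, solutions exist as long as the Euler flow is smooth, and converge to it. After an initial layer, $y=-\e(\zeta\theta,2\eta\dev G)+O(\e^2)$. For initial stresses of order $\e$, the energy and momentum densities depend only on $P,\zeta,\eta$ up to $O(\e^2)$ (Theorem \ref{thE}).
\item[(b)] For Mach number $\mu\to0$ and $\e=O(\mu)$, the motion on the time scale $1/\mu$ is governed by the incompressible Navier--Stokes equations, at any Reynolds number (Theorem \ref{thI}). If the limit flow is global, so are the solutions, and the convergence is uniform in time (Theorem \ref{thG}).
\item[(c)] When the speed of light $1/\e$ tends to infinity, with relaxation times of order $\e^2$ in Newtonian units, solutions converge to those of the compressible Navier--Stokes equations (Theorem \ref{thN}).
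\end{itemize}

Linear stability and causality of the equilibria go back to \cite{HL,Ols}. The nonlinear theory is recent, see the survey \cite{Dis}. With bulk viscosity alone the system is symmetric hyperbolic \cite{BDN}, and smooth solutions can break down \cite{DHR}. With shear viscosity, local solutions were obtained in Gevrey classes in \cite{BDHNR}, and in Sobolev spaces by Cordeiro, Speranza, Bemfica, Disconzi and Noronha \cite{CSBDN}. These are results for fixed relaxation times.

Statement (a) is the \emph{relaxation effect} of Geroch \cite{Ger} and Lindblom \cite{Lin}, who derived the Navier--Stokes form of the stresses assuming bounds on the derivatives of the solution. For symmetric hyperbolic theories, small perturbations of a constant state are treated in \cite{KNOR}. Limit (b) was found formally for relativistic viscous fluids in \cite{BMW,FO}. A formal Newtonian limit, with bulk viscosity and a fixed relaxation time, appears in \cite{LDN}. The general theory of relaxation limits \cite{Yon,YY,LY,PW}, and the Newtonian limit of Maxwell fluids in \cite{Yon14}, rely on a Friedrichs symmetrizer. With shear viscosity there is in general none, even at states arbitrarily close to equilibrium (Remark \ref{nosym}). To our knowledge, none of (a), (b), (c) had been proved for (\ref{cons})--(\ref{relax}).

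Our starting point is the method of Bianchini and Natalini \cite{BN} for a vector BGK model. In place of an entropy they use a constant right symmetrizer, weighted by the singular parameter, which puts the system in the conservative-dissipative form of \cite{BHN}. The Israel--Stewart system has such a symmetrizer at each equilibrium. Since it is quasilinear, we also need one at the neighbouring states, and we construct it as a frequency dependent correction of size $O(|y|)$. The correction spoils the conservative-dissipative form only by terms of order $|y|/\e$. The relaxation makes these integrable in time, uniformly in $\e$.

We need only the linear conditions of \cite{HL,Ols}.
\begin{assumption}[Stability and causality at equilibrium]\label{A}
For $y=0$ and $e$ in an open interval $I\subset(0,\infty)$, the functions $h,P',a_1,b_0,\tau_\Pi,\tau_\pi$ are positive, and
\[
c_L^2:=P'+\frac{3a_1+4b_0}{3h}\le1 .
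\]
\end{assumption}
Nothing is required of $a_2,b_1,\dots,b_4$. If there is no bulk viscosity, as in conformal fluids, one deletes $\Pi$ and its equation and sets $a_1=a_2=0$. The proofs are the same, with the multiplicity $4$ below replaced by $3$.

\subsection{Plan of the paper}
Section \ref{frame} computes the symbol and introduces the conservative variables. The symmetrizer is built in Section \ref{sym}, and Section \ref{energy} derives the estimates which are uniform in $\e$. We prove (a) in Section \ref{euler}, and (b) and (c) in Section \ref{ns}. Section \ref{concl} lists some questions left open.

\section{General framework}\label{frame}
We denote by $\|\cdot\|_s$ the norm of $H^s(\T^3)$, with $s$ an integer, and by $(\cdot,\cdot)_0$ the $L^2$ product. To prepare for the Newtonian limit, we replace $P$ by $\chi^2P$. Thus $h=e+\chi^2P$ and $c_L^2=\chi^2P'+(3a_1+4b_0)/3h$, and Assumption \ref{A} is understood with these expressions. We have $\chi=1$ everywhere except in Section \ref{newton}, where $\chi\in[0,\chi_0]$.

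\subsection{The principal symbol}
The vectors $n_a=(v_a,\mathbf e_a+v_av/(1+\gamma))$, $a=1,2,3$, form an orthonormal basis of $u^\perp$. We identify tensors on $u^\perp$ with their components in this basis, so that $y\in\mathbb R^6$. With $D_a=n_a^\alpha\partial_\alpha$ we have $G_{ab}=n_a\cdot D_bu$. Projecting (\ref{cons}) on $u$ and on $n_a$ gives
\begin{equation}\label{proj}
D_0e+(h+\Pi)\theta+\pi:G=0,\qquad (\mathsf MD_0u)_a+D_a(\chi^2P+\Pi)+\sum_b(D_b\pi)_{ab}=0,
\end{equation}
where $\mathsf M=(h+\Pi)Id+\pi$. To a variation of the unknowns we associate
\[
X=(X_e,X_\Pi,X_\pi,w)=\big(\chi\,\delta e,\ \delta\Pi,\ n_{a\alpha}n_{b\beta}\,\delta\pi^{\alpha\beta},\ n_a\cdot\delta u\big)=J\,(\chi\,\delta e,\delta y,\delta v).
\]
The matrix $X_\pi$ is $\delta\pi$ plus the commutator of $\pi$ with a skew matrix linear in $\delta v$. So $J=J(v,\pi)$ is block triangular and invertible. It preserves the $y$ component when $\pi=0$, and $J(0,0)=Id$. After multiplying the energy equation by $\chi$, the system reads
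\begin{equation}\label{sysL}
\sum_{\alpha=0}^3L(u^\alpha,n^\alpha)\,J\,\partial_\alpha(\chi e,y,v)+\e^{-1}(0,R,0)=0,\qquad
L(\omega,k)=\begin{pmatrix}\omega\,Id_7&K(k)\\ N(k)&\omega\,\mathsf M\end{pmatrix},
\end{equation}
with $n^\alpha=(n_1^\alpha,n_2^\alpha,n_3^\alpha)$ and
\begin{gather*}
N(k)(X_e,X_\Pi,X_\pi)=(\chi P'X_e+X_\Pi)k+X_\pi k,\\
K(k)w=\begin{pmatrix}\chi\,((h+\Pi)k+\pi k)\cdot w\\ (a_1k+a_2\pi k)\cdot w\\
2b_0\dev{w\otimes k}+((b_1k+b_2\pi k)\cdot w)\pi+b_3\dev{\pi w\otimes k}+b_4\dev{\pi k\otimes w}\end{pmatrix}.
\end{gather*}
Set $\Phi(\omega,k)=\omega^2\mathsf M-N(k)K(k)$, so that $\det L=\omega^4\det\Phi$. Using $\dev{p\otimes q}k=\frac12(q\cdot k)p+\frac12(p\cdot k)q-\frac13(p\cdot q)k$, we find
\begin{equation}\label{NK}
\begin{aligned}
NK={}&\Big(b_0\,k\cdot k+\frac{b_4}2k\cdot\pi k\Big)Id+\frac{b_3}2(k\cdot k)\pi+b_2\,\pi k\otimes\pi k\\
&+d_0\,k\otimes k+d_1\,k\otimes\pi k+d_2\,\pi k\otimes k,
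\end{aligned}
\end{equation}
where
\[
d_0=\chi^2P'(h+\Pi)+a_1+\frac{b_0}3,\qquad d_1=\chi^2P'+a_2+\frac{b_3}6-\frac{b_4}3,\qquad d_2=b_1+\frac{b_4}2 .
\]
Compare the computation of the characteristic determinant in \cite{BDHNR}. We shall use these formulas for complex $(\omega,k)$ too, with the bilinear dot product and without conjugation in transposes.

Let $Q=Id-k\otimes k/(k\cdot k)$. The matrix $\Phi$ is not symmetric, but (\ref{NK}) shows that
\begin{equation}\label{key}
Q\Phi Q\ \text{ is symmetric, and }\ Q\Phi k,\ Q\Phi^Tk\ \text{ are both multiples of }\ Q\pi k .
\end{equation}
At $y=0$ we have, with $c_T^2=b_0/h<c_L^2$,
\begin{equation}\label{Phi0}
\Phi=h(\omega^2-c_T^2\,k\cdot k)\,Q+h(\omega^2-c_L^2\,k\cdot k)(Id-Q).
\end{equation}
Since $\gamma>|v|\ge c_L|v|$, the coefficient $L^0=L(\gamma,v)$ of the time derivative is invertible for small $y$. For a covector $\xi=(\lambda,\kappa)$ we put $\omega=u^\alpha\xi_\alpha$, $k=n^\alpha\xi_\alpha$, and define $\B(\kappa)$ by
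\[
L(\omega,k)=L^0\,(\lambda+\B(\kappa)).
\]

\subsection{Conservative variables}
Let $\chi=1$ and $m=(m^0,\vec m)=(T^{0\beta})_\beta$. For $y=0$,
\[
m^0-e=h|v|^2\ge0,\qquad |\vec m|^2=(m^0-e)(m^0+P(e)),\qquad v=\vec m/\sqrt{h(m^0+P)} .
\]
The derivative in $e$ of the product in the second identity is $-h-(1-P')(m^0-e)<0$. So $(e,v)$ is a smooth function of $m$ on the set of equilibria, and $U=(m,y)$ is a system of coordinates near any compact set of equilibria. In these variables (\ref{sysL}) becomes
\begin{equation}\label{sys}
\partial_tU+A(U,\partial)U+\e^{-1}(0,\Gamma(U)y)=0,\qquad A(U,\partial)=\sum_{j=1}^3A_j(U)\partial_j,
\end{equation}
with smooth $A_j$ and $\Gamma$. The source has no $m$ component, because the first four equations are the conservation laws
\begin{equation}\label{F}
\partial_tm+\sum_j\partial_jF_j(m,y)=0 .
\end{equation}
The fluxes $F_j$ depend only on the function $P$.

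\section{The right symmetrizer and the conservative-dissipative form}\label{sym}
We look for a symmetric positive definite $\Sigma$ such that $\B(\kappa)\Sigma$ is symmetric. Consider first $y=0$, and let
\[
Y=\diag(Y_1,Id_3),\qquad Y_1=\diag\Big(\frac h{P'},\,a_1,\,2b_0\,Id_5\Big).
\]
Then $K=Y_1N^T$, so $Y^{-1}L(\omega,k)$ is symmetric. The matrix $Y^{-1}L(\gamma,rv)$ is invertible for $r\in[0,1]$ by (\ref{Phi0}), and positive for $r=0$. Hence
\[
\Sigma_0=(L^0)^{-1}Y
\]
is symmetric positive definite, and $\B(\kappa)\Sigma_0=\Sigma_0\,(Y^{-1}L^0\B(\kappa))\,\Sigma_0$ is symmetric. This is the right-hand version of the symmetric form in \cite{HL}, and it does not depend on $\kappa$.

Away from equilibrium the double shear eigenvalues split, and their multiplicity varies with $\kappa$. We deal with them by a contour integral, in the spirit of \cite{FL,Met14}.

\begin{proposition}\label{propS}
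Let $(e,v,\chi)$ range over a compact set on which Assumption \ref{A} holds. For small $|y|$ there is a real symmetric positive definite matrix $\Sigma(e,y,v,\chi,\kappa)$, smooth for $\kappa\ne0$, even and homogeneous of degree $0$ in $\kappa$, such that $\B(\kappa)\Sigma$ is symmetric and $\Sigma=\Sigma_0$ for $y=0$.
\end{proposition}

\begin{proof}
Let $|\kappa|=1$, and define $c_T,c_L,\Sigma_0$ by their values at $y=0$. For $\ell\in\{0,\pm c_T,\pm c_L\}$, the function $\lambda\mapsto\omega-\ell|k|$ on $\mathbb R$ has slope at least $\gamma-|v|>0$. So it has exactly one zero $\lambda_\ell$. As $(\omega,k)\neq0$, we have $k\ne0$ at these zeros, and they are distinct. By (\ref{Phi0}) they are the roots of $\det(\lambda+\B)$ at $y=0$, with multiplicity $4$ for $\ell=0$, $2$ for $\ell=\pm c_T$, and $1$ for $\ell=\pm c_L$.

Take disjoint closed discs centred at the $\lambda_\ell$, with a small fixed radius and boundaries $C_\ell$. For small $y$ the number of roots in each disc is unchanged. Let $\mathcal P_\ell=\frac1{2\pi i}\oint_{C_\ell}(\lambda+\B)^{-1}d\lambda$ be the spectral projectors. For each $\ell$ we construct a real symmetric $\Sigma_\ell$ such that $\B\Sigma_\ell$ is symmetric and $\Sigma_\ell=\mathcal P_\ell\Sigma_0$ at $y=0$.

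\emph{The cases $\ell=0,\pm c_L$.} Here $\B\mathcal P_\ell$ is a real multiple of $\mathcal P_\ell$. For $\pm c_L$ this holds because the root is simple. For $\ell=0$ it holds because the kernel of $L(0,k)$ contains $\ker N(k)\times\{0\}$, which has dimension at least $4$, for every $y$. We take $\Sigma_\ell=\mathcal P_\ell\Sigma_0\mathcal P_\ell^T$. At $y=0$ we have $\Sigma_0\mathcal P_\ell^T=\mathcal P_\ell\Sigma_0$, so $\Sigma_\ell=\mathcal P_\ell\Sigma_0$.

\emph{The cases $\ell=\pm c_T$.} Put $\varphi=k\cdot\Phi k/(k\cdot k)$. If the radius and $y$ are small, then $\omega$, $k\cdot k$ and $\varphi$ do not vanish on the disc, since $c_T\ne c_L$. So the matrices
\[
E=Q-\varphi^{-1}(Id-Q)\Phi Q,\qquad
\Phi_T=Q\Phi E=Q\Phi Q-\frac{(Q\Phi k)\otimes(Q\Phi^Tk)}{\varphi\;k\cdot k}
\]
are holomorphic in $\lambda$ there. By (\ref{key}), $\Phi_T$ is symmetric. From $(Id-Q)\Phi(Id-Q)=\varphi\,(Id-Q)$ we get $\Phi E=\Phi_T$. By (\ref{Phi0}), $\Phi_T+Id-Q$ is invertible on $C_\ell$ for small $y$. The symmetric matrix
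\[
\Psi=E\,(\Phi_T+Id-Q)^{-1}E^T
\]
therefore satisfies $\Phi\Psi=QE^T=E^T$. Now set
\[
\mathcal H=\begin{pmatrix}-K(k)\\ \omega\,Id_3\end{pmatrix},\qquad \Xi=\omega^{-1}\mathcal H\Psi\mathcal H^T,\qquad \Sigma_\ell=\frac1{2\pi i}\oint_{C_\ell}\Xi\,d\lambda .
\]
The matrix $\Sigma_\ell$ is real and symmetric. Since $L\mathcal H=\binom0\Phi$, the function
\[
(\lambda+\B)\,\Xi=\omega^{-1}(L^0)^{-1}\binom{0}{E^T}\mathcal H^T
\]
is holomorphic in the disc. Hence $\B\Sigma_\ell=-\frac1{2\pi i}\oint_{C_\ell}\lambda\,\Xi\,d\lambda$ is symmetric. At $y=0$,
\[
(\lambda+\B)^{-1}\Sigma_0=L^{-1}Y=\omega^{-1}\diag(Y_1,0)+\omega^{-1}\mathcal H\Phi^{-1}\mathcal H^T,
\]
as one checks by multiplying by $L$ and using $NY_1=K^T$. Moreover $\Phi^{-1}-\Psi=\varphi^{-1}(Id-Q)$ is then holomorphic in the disc. Integrating over $C_\ell$ gives $\Sigma_\ell=\mathcal P_\ell\Sigma_0$.

The sum $\Sigma=\sum_\ell\Sigma_\ell$ equals $\Sigma_0$ at $y=0$, so it is positive for small $y$. It is smooth, because the contours can be kept fixed locally in the parameters. Finally, $\B$ is odd in $\kappa$, so we may replace $\Sigma$ by its even part.
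\end{proof}

Let $\chi=1$, and let $\mathcal J$ be the map $X\mapsto\delta U$. Then $\Sigma^U=\mathcal J\Sigma\mathcal J^T$ is a right symmetrizer for (\ref{sys}). Its inverse $S(U,\kappa)$ is a left symmetrizer, that is, $S(U,\kappa)A(U,\kappa)$ is symmetric. We write $S_0(m)=S(m,0,\kappa)$ and $\cD=\diag(1/\zeta,Id_5/2\eta)$.

\begin{lemma}[Conservative-dissipative form]\label{CD}
The matrix $S_0$ is block diagonal, $S_0=\diag(S_m,S_y)$, and $S_y\,\Gamma(m,0)=\cD$.
\end{lemma}
\begin{proof}
Let $\iota$ be the inclusion of the $y$ component, in either set of variables. The source of (\ref{sysL}), solved for the time derivative, is $\e^{-1}$ times
\[
(L^0)^{-1}\iota R=\Sigma_0Y^{-1}\iota R+O(|y|^2)=\Sigma_0\,\iota\,\cD y+O(|y|^2).
\]
At $y=0$ the map $\mathcal J$ preserves the $y$ component, which means $\mathcal J^T\iota=\iota$. Therefore $(0,\Gamma(m,0)y)=\Sigma^U(m,0)\,\iota\,\cD y$ for all $y$. The first row says that the off-diagonal block of $\Sigma^U(m,0)$ vanishes. The second row is the stated identity.
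\end{proof}
In particular, $S_m(m)$ symmetrizes the Euler system $\partial_tm+\sum_j\partial_jF_j(m,0)=0$.

\begin{remark}\label{nosym}\rm
The dependence on $\kappa$ cannot be avoided. Let $v=0$, $b_2=0$, and let $\pi$ be diagonal with distinct eigenvalues $\pi_i$. Suppose that a positive matrix independent of $\kappa$ symmetrizes $\B(\kappa)$ from the left. Conjugation by $\diag(Id_7,-Id_3)$ changes the sign of $\B$, so this matrix can be taken block diagonal. Its lower block then symmetrizes $\mathsf M^{-1}NK$, which is the lower block of $\B^2$. Averaging over the coordinate reflections, we can take that block diagonal.

By (\ref{NK}), the off-diagonal entries of $NK$ are $\kappa_i\kappa_jp_{ij}$, with $p_{ij}=d_0+d_2\pi_i+d_1\pi_j$. So we must have
\[
0=p_{12}p_{23}p_{31}-p_{21}p_{32}p_{13}=d_1d_2(d_2-d_1)(\pi_1-\pi_2)(\pi_1-\pi_3)(\pi_2-\pi_3).
\]
This fails for the standard conformal model, where $d_1=1/3$ and $d_2=4/3$.
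\end{remark}

\section{Energy estimates}\label{energy}
We use the following classical fact \cite[Ch.~7]{Met08}, \cite[Ch.~5]{Tay}. A quasilinear system with a smooth positive symmetrizer $S(U,\kappa)$ has a unique local solution, continuous in time with values in $H^s$, for $H^s$ data with $s>5/2$. The solution can be continued as long as it is bounded in $H^s$ and stays in a compact subset of the domain of $S$.

In this section $\chi=1$ and $s\ge3$. We fix a compact set $\cK$ of equilibrium values of $m$, and a small $\delta>0$ depending on $\cK$. We consider a solution $U$ of (\ref{sys}) such that
\begin{equation}\label{B}
m\in\cK,\qquad |y|\le\delta,\qquad \e|\nabla U|\le\delta .
\end{equation}
The constants $c,C>0$ may depend on $\cK$ and $s$, but never on $\e$. We set
\[
\Theta(t)=\|\nabla U\|_\infty+\e^{-1}\|y\|_\infty,\qquad\text{so that}\qquad\|\partial_tU\|_\infty\le C\Theta .
\]

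\subsection{Zero order estimate}
Let $S(V,\kappa)$ be any smooth symmetric matrix, even and homogeneous of degree $0$ in $\kappa$. Expand it in real even spherical harmonics, $S=\sum_lS_l(V)\psi_l(\kappa)$ with $\psi_0=1$. The coefficients decay faster than any power of $l$. Let $\psi_l$ also denote the Fourier multiplier, whose value at $\kappa=0$ is defined as the mean of $\psi_l$. For a function $V(x)$ put
\[
\Op(S)=\frac12\sum_l\big(S_l(V)\psi_l+\psi_lS_l(V)\big).
\]
This operator is self-adjoint and bounded on $L^2$. It is the multiplication by $S$ when $S$ does not depend on $\kappa$. Calder\'on's commutator theorem \cite{Cal}, \cite[\S3.6]{Tay} gives, for some fixed $l_0$,
\[
\|[\psi_l,a]\partial_jW\|_0\le C(1+l)^{l_0}\|\nabla a\|_\infty\|W\|_0 .
\]

\begin{lemma}\label{calc}
Let $V$ be Lipschitz, with values in a fixed compact set. Let $S^1,S^2$ be symbols as above, and let $A^1(V,\kappa),A^2(V,\kappa)$ be smooth and linear in $\kappa$. If $S^1A^1+S^2A^2$ is symmetric, then
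\[
\Big|\sum_i(\Op(S^i)W,A^i(V,\partial)W)_0\Big|\le C\|\nabla V\|_\infty\|W\|_0^2 .
\]
\end{lemma}
\begin{proof}
We work modulo operators of norm at most $C\|\nabla V\|_\infty$ on $L^2$. By the commutator estimate, $\sum_i\Op(S^i)A^i(V,\partial)$ equals $\sum_{i,l,j}S^i_lA^i_j\psi_l\partial_j$, and its adjoint equals $-\sum_{i,l,j}(S^i_lA^i_j)^T\psi_l\partial_j$. The sum of these two operators has zero symbol.
\end{proof}

Now let $\cS=\Op(S)$, where $S(U,\kappa)$ is the symmetrizer of (\ref{sys}). By Proposition \ref{propS},
\begin{equation}\label{small}
\|\cS-S_0(m)\|_{L^2\to L^2}\le C\|y\|_\infty,\qquad \|\partial_t\cS\|_{L^2\to L^2}\le C\Theta .
\end{equation}
So, for small $\delta$, the form $(\cS W,W)_0$ is equivalent to $\|W\|_0^2$.

\begin{lemma}\label{zero}
If $\partial_tW+A(U,\partial)W+\e^{-1}(0,\Gamma(U)W_y)=f+(0,g)$, then
\[
\frac d{dt}(\cS W,W)_0+\frac c\e\|W_y\|_0^2\le C\Theta\|W\|_0^2+C\|W\|_0\|f\|_0+C\big(\|W_y\|_0+\|y\|_\infty\|W\|_0\big)\|g\|_0 .
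\]
\end{lemma}
\begin{proof}
Take the product with $\cS W$. This is justified for $W\in C([0,T],L^2)$ by Friedrichs mollifiers. The transport term is bounded by Lemma \ref{calc}, and $\partial_t\cS$ by (\ref{small}). Lemma \ref{CD} and (\ref{small}) give
\[
(\cS W,(0,\Gamma(U)W_y))_0\ge(\cD W_y,W_y)_0-C\|y\|_\infty\|W\|_0^2 .
\]
The same two facts give the bound for $(\cS W,(0,g))_0$.
\end{proof}

\subsection{Higher order estimates}
Let $\bar U=(\bar m,0)$ be constant, $V=U-\bar U$, and $\cE_s=\sum_{|\alpha|\le s}(\cS\partial^\alpha V,\partial^\alpha V)_0$.

\begin{lemma}\label{tame}
We have $\ \dfrac{d\cE_s}{dt}+\dfrac c\e\|y\|_s^2\le C\,\Theta\,\cE_s$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{zero} to $W=\partial^\alpha V$, with
\[
f=-[\partial^\alpha,A(U,\partial)]U,\qquad g=-\e^{-1}[\partial^\alpha,\Gamma(U)]y .
\]
Both vanish for $\alpha=0$. Let $j=|\alpha|\ge1$. The Moser inequalities \cite{Maj} give $\|f\|_0\le C\|\nabla U\|_\infty\|V\|_s$. For $1\le i\le j$ and any $\vartheta>0$, the H\"older, Gagliardo--Nirenberg and Young inequalities give
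\[
\big\|\,|\nabla^i\Gamma(U)|\,|\nabla^{j-i}y|\,\big\|_0\le C\big(\|y\|_\infty\|\nabla^jU\|_0\big)^{i/j}\|\nabla^jy\|_0^{1-i/j}\le\vartheta\|y\|_s+C_\vartheta\|y\|_\infty\|V\|_s .
\]
So the term containing $g$ in Lemma \ref{zero} is at most $C\vartheta\e^{-1}\|y\|_s^2+C_\vartheta\e^{-1}\|y\|_\infty\|V\|_s^2$. We sum over $\alpha$ and take $\vartheta$ small.
\end{proof}

\subsection{Relaxation estimate}
It remains to bound the time integral of $\e^{-1}\|y\|_\infty$.

\begin{lemma}\label{ode}
If $\partial_tZ+\e^{-1}\Gamma(U)Z=g$, then
\[
\|Z(t)\|\le Ce^{-ct/\e}\|Z(0)\|+C\int_0^te^{-c(t-t')/\e}\|g(t')\|\,dt'
\]
in the $L^\infty$ norm. If $U$ is bounded in $H^s$, the same holds in $H^j$ for $j\le s$, with $C$ depending on that bound.
\end{lemma}
\begin{proof}
By (\ref{F}) and (\ref{B}), $|\partial_tm|\le C\delta/\e$. So Lemma \ref{CD} gives, at each point $x$,
\[
\partial_t(S_yZ\cdot Z)\le-\e^{-1}\big(2\,\cD Z\cdot Z-C\delta|Z|^2\big)+C|Z||g| .
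\]
For small $\delta$ the estimate follows pointwise, and hence in $L^\infty$ and $L^2$. The derivative $\partial^\alpha Z$ solves the same equation with the additional source $-\e^{-1}[\partial^\alpha,\Gamma(U)]Z$, whose $L^2$ norm is at most $C\e^{-1}\|Z\|_{|\alpha|-1}$. We conclude by induction on $|\alpha|$, decreasing $c$ at each step.
\end{proof}

The stress $y$ solves this equation with $|g|\le C|\nabla U|$. Combining Lemmas \ref{ode} and \ref{tame} with Gronwall's inequality, we obtain estimates with no singular factor.

\begin{proposition}\label{unif}
As long as (\ref{B}) holds,
\begin{gather*}
\|y(t)\|_\infty\le C\|y(0)\|_\infty+C\e\sup_{[0,t]}\|\nabla U\|_\infty,\qquad \int_0^t\Theta\le C+C\int_0^t\|\nabla U\|_\infty,\\
\|U(t)-\bar U\|_s\le C\|U(0)-\bar U\|_s\exp\Big(C\int_0^t\|\nabla U\|_\infty\Big).
\end{gather*}
\end{proposition}

\subsection{Long time estimate}
For Theorem \ref{thG} we need to know how the decay depends on $\e$. We use a compensating functional \cite{SK}, weighted as in \cite{CG}. Let $\bar U=(\bar m,0)$ be a state at rest, with $\bar m$ in the interior of $\cK$. Let $m_*$ be the mean of $m$, which is conserved, and let $U_*=(m_*,0)$.

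\begin{lemma}\label{decay}
There is $\delta_1>0$, independent of $\e$, with the following property. If $|m_*-\bar m|\le\delta_1$ and $\|U(0)-U_*\|_3\le\delta_1\e$, then $U$ is global and $\|U(t)-U_*\|_3\le C\delta_1\e\,e^{-c\e t}$.
\end{lemma}
\begin{proof}
Write $V=U-U_*=(\varrho,q,\Pi,\pi)$. We argue on an interval where $\|V\|_3\le\delta_2\e$, with $\delta_1\ll\delta_2\ll1$, so that (\ref{B}) holds. Freezing the coefficients at $\bar U$, we get
\begin{align*}
&\partial_t\varrho+\dv q=\mathcal N_\varrho, &&\partial_tq+P'\nabla\varrho+\nabla\Pi+\dv\pi=\mathcal N_q,\\
&\partial_t\Pi+\frac{a_1}h\dv q+\frac{\Pi}{\e\tau_\Pi}=\mathcal N_\Pi, &&\partial_t\pi+\frac{2b_0}h\dev{\nabla q}+\frac\pi{\e\tau_\pi}=\mathcal N_\pi,
\end{align*}
with $\|\mathcal N\|_2\le C\delta_2(\|\nabla V\|_2+\e^{-1}\|y\|_2)$. Let
\[
\mathcal I=\sum_{|\alpha|\le2}\big[(\partial^\alpha\pi,\nabla\partial^\alpha q)_0+\vartheta\,(\partial^\alpha q,\nabla\partial^\alpha\varrho)_0\big].
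\]
The derivative of the first product contains $-\frac{2b_0}h\|\dev{\nabla\partial^\alpha q}\|_0^2\le-\frac{b_0}h\|\nabla\partial^\alpha q\|_0^2$. The derivative of the second contains $\vartheta(\|\dv\partial^\alpha q\|_0^2-P'\|\nabla\partial^\alpha\varrho\|_0^2)$. Every other term has a factor $y$ or $\mathcal N$. Taking first $\vartheta$ and then $\delta_2$ small, we obtain
\[
\frac{d\mathcal I}{dt}\le-c\|\nabla m\|_2^2+C\e^{-2}\|y\|_3^2 .
\]
Let $\cE_3$ be the energy of $V$. For a small $\vartheta'$, the functional $\cE=\cE_3+\vartheta'\e\,\mathcal I$ is equivalent to $\|V\|_3^2$. Lemma \ref{tame} and Poincar\'e's inequality give
\[
\frac{d\cE}{dt}+\frac c\e\|y\|_3^2+c\e\|V\|_3^2\le C\big(\|V\|_3+\e^{-1}\|y\|_3\big)\|V\|_3^2\le C\delta_2\Big(\frac1\e\|y\|_3^2+\e\|V\|_3^2\Big).
\]
So $\cE'+c\e\,\cE\le0$ for small $\delta_2$, and the bound $\|V\|_3\le\delta_2\e$ persists for all times.
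\end{proof}

\section{Convergence to the relativistic Euler equations}\label{euler}
Given a field $m(x)$, consider the perfect fluid with these conserved densities. Compute its $\theta$ and $G$, taking the time derivatives from the Euler equations. The Navier--Stokes stress of $m$ is
\[
y^{NS}[m]=-(\zeta\theta,\,2\eta\dev G).
\]
It is linear in $\nabla m$, and it involves only $P,\zeta,\eta$. If $A_j^{ym}$ denotes the lower left block of $A_j$, then
\begin{equation}\label{CE}
\Gamma(m,0)\,y^{NS}[m]+\sum_jA_j^{ym}(m,0)\,\partial_jm=0 .
\end{equation}
To see this, take at one point values of $(m,\partial_tm,\nabla m)$ which satisfy the Euler equations. Insert $U=(m,\e z)$, with $z$ constant, in the system and let $\e\to0$. The left side of (\ref{cons})--(\ref{relax}) tends to zero exactly when $z=y^{NS}[m]$. The left side of (\ref{sys}) differs from it by an invertible matrix, and (\ref{CE}) follows.

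\begin{theorem}\label{thE}
Let Assumption \ref{A} hold, let $s\ge4$, and let $m^E\in C([0,T],H^s)$ be any solution of the relativistic Euler equations with energy density in $I$. There is $\delta_0>0$, depending only on the range of $m^E$, such that the following holds for every $M>0$. If
\[
m(0)=m^E(0),\qquad\|y(0)\|_\infty\le\delta_0,\qquad\|y(0)\|_s\le M,
\]
and $\e$ is small enough, then the solution $U=(m,y)$ of (\ref{cons})--(\ref{relax}) exists on $[0,T]$. It is bounded in $H^s$ uniformly in $\e$, and
\begin{align}
\|m(t)-m^E(t)\|_{s-2}&\le C\e,\label{E1}\\
\|y(t)-\e\,y^{NS}[m(t)]\|_{s-2}&\le C\e^2+C(\e+\|y(0)\|_s)\,e^{-ct/\e}.\label{E2}
\end{align}
If moreover $\|y(0)\|_s\le M\e$, then
\begin{equation}\label{E3}
\|m(t)-m^E(t)-\e m^1(t)\|_0\le C\e^2 ,
\end{equation}
where $m^1$ solves the linear problem, with coefficients evaluated at $(m^E,0)$,
\[
\partial_tm^1+\sum_j\partial_j\big(\partial_mF_j\,m^1+\partial_yF_j\,y^{NS}[m^E]\big)=0,\qquad m^1(0)=0 .
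\]
\end{theorem}

Since $m^1$ depends only on $P,\zeta,\eta$, any two theories with the same pressure and viscosities agree up to $O(\e^2)$, whatever their relaxation times and second order coefficients.

\begin{proof}
Let $\cK$ be a compact neighbourhood of the range of $m^E$, and let $\Lambda$ be a constant chosen below. Let $T_\e\le T$ be the largest time up to which the solution exists and satisfies
\[
m\in\cK,\qquad|y|\le\delta,\qquad\|\nabla U\|_\infty\le\Lambda .
\]
For $\e\Lambda\le\delta$, Proposition \ref{unif} applies on $[0,T_\e)$. It gives $\|y\|_\infty\le C(\delta_0+\e\Lambda)\le\delta/2$ for small $\delta_0$ and $\e$. It also gives $\|U(t)\|_s\le Ce^{C\Lambda t}$, with $C$ independent of $\Lambda$. In particular $\|\nabla U\|_\infty\le C_1$ for $t\le1/\Lambda$, with $C_1$ independent of $\Lambda$. We fix
\[
\Lambda=2C_1+2\sup_{[0,T]}\|\nabla m^E\|_\infty,
\]
and from now on constants may depend on $\Lambda$. By Lemma \ref{ode},
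\begin{equation}\label{ybound}
\|y(t)\|_{s-1}\le C\big(\e+\|y(0)\|_s\,e^{-ct/\e}\big).
\end{equation}
By (\ref{F}), $m$ solves the Euler equations with the source $-\sum_j\partial_j(F_j(m,y)-F_j(m,0))$. This source is $O(\e)$ in $L^1(0,T_\e;H^{s-2})$ by (\ref{ybound}). Both $m$ and $m^E$ are bounded in $H^s$, so the usual difference estimate for symmetrizable systems \cite{Maj} gives (\ref{E1}) on $[0,T_\e)$.

By interpolation, $m-m^E$ tends to zero in $H^{s-1}\subset W^{1,\infty}$. For $t\ge1/\Lambda$ so does $y$, by (\ref{ybound}). Hence for small $\e$ all the conditions defining $T_\e$ hold with a margin. By the continuation principle the solution exists on $[0,T]$ and satisfies them there.

Next, $Z=y-\e\,y^{NS}[m]$ solves $\partial_tZ+\e^{-1}\Gamma(U)Z=g$, where
\[
g=-\big[(A(U,\partial)U)_y+\Gamma(U)\,y^{NS}[m]\big]-\e\,\partial_ty^{NS}[m].
\]
By (\ref{CE}) the bracket vanishes when $y$ and $\nabla y$ vanish, so its $H^{s-2}$ norm is at most $C\|y\|_{s-1}$. The last term is $O(\e)$ in $H^{s-2}$, since $\partial_tm$ is bounded in $H^{s-1}$. Lemma \ref{ode} and (\ref{ybound}) now give (\ref{E2}).

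Finally, let $\|y(0)\|_s\le M\e$ and $m^2=m-m^E-\e m^1$. Then
\[
\partial_tm^2+\sum_j\partial_j(\partial_mF_j\,m^2)=-\sum_j\partial_j\big(\partial_yF_j\,(y-\e\,y^{NS}[m^E])+\mathcal Q_j\big),
\]
where $\mathcal Q_j$ is the quadratic Taylor remainder of $F_j$ at $(m^E,0)$. By (\ref{E1}), (\ref{E2}) and (\ref{ybound}),
\[
\|\mathcal Q_j\|_1\le C\|(m-m^E,y)\|_2^2\le C\e^2,\qquad\|y-\e\,y^{NS}[m^E]\|_1\le C\big(\e^2+\e\,e^{-ct/\e}\big).
\]
So the right side is $O(\e^2)$ in $L^1(0,T;L^2)$, and the $L^2$ estimate gives (\ref{E3}).
\end{proof}

\section{Convergence to the Navier--Stokes equations}\label{ns}
\subsection{The incompressible limit}
Fix $\bar e\in I$. Let $\bar U=(\bar m,0)$ be the state at rest with this energy density, and let a bar denote values at this state. For a Mach number $\mu>0$, consider
\begin{equation}\label{INS}
\partial_t\bu+\bu\cdot\nabla\bu+\nabla p=\nu\Delta\bu,\qquad\dv\bu=0,\qquad\nu=\frac{\e\,\bar\eta}{\mu\,\bar h},
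\end{equation}
where $p$ has zero mean. We measure the distance between the two flows by
\[
\mathcal Z(t)=\big(e(t)-\bar e,\ y(t),\ v(t)-\mu\,\bu(\mu t)\big).
\]

\begin{theorem}\label{thI}
Let Assumption \ref{A} hold, and let $s\ge4$ and $M,T>0$. There are $\mu_0,C>0$ such that the following holds for $\mu\le\mu_0$ and $0<\e\le M\mu$. Let $\bu\in C([0,T],H^s)$ solve (\ref{INS}) with $\|\bu(t)\|_s\le M$, and suppose that
\[
\|\mathcal Z(0)\|_0\le M\mu^2,\qquad\|\mathcal Z(0)\|_s\le M\mu .
\]
Then the solution of (\ref{cons})--(\ref{relax}) exists on $[0,T/\mu]$, and on this interval
\begin{equation}\label{I1}
\|\mathcal Z(t)\|_0\le C\mu^2,\qquad\|\mathcal Z(t)\|_s\le C\mu .
\end{equation}
\end{theorem}

Thus $v/\mu-\bu=O(\mu)$ in $L^2$. The constants are uniform as $\nu\to0$, so the incompressible Euler regime $\e\ll\mu$ is included.

\begin{proof}
Let $U^a$ be the state given by
\[
e=\bar e+\mu^2\,\frac{\bar h\,p}{P'(\bar e)},\qquad v=\mu\bu,\qquad\Pi=0,\qquad\pi=-2\e\mu\,\bar\eta\,\dev{\nabla\bu},
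\]
with $\bu,p$ evaluated at $(\mu t,x)$. Let $n=\|\nabla\bu\|_{s-1}$. By (\ref{INS}), $\|\partial_t\bu\|_{s-2}+\|p\|_s+\|\partial_tp\|_0\le Cn$. Hence
\begin{equation}\label{Ua}
\|\nabla U^a\|_\infty+\e^{-1}\|y^a\|_\infty\le C\mu\,n(\mu t).
\end{equation}
We insert $U^a$ in (\ref{proj}) and (\ref{relax}), and compute modulo terms of $L^2$ norm at most $C\mu^3n(\mu t)$. Since $\e\le M\mu$, we may discard $D_0e$, $\theta=\partial_t\gamma+\dv v$, $D_0\pi$, all products of $\pi$ with $G$, and $\e^{-1}|y|^2$. Nothing is then left of the energy and bulk equations. The shear and momentum equations reduce to
\[
2\mu\,(\bar b_0-\bar\eta/\bar\tau_\pi)\dev{\nabla\bu}\qquad\text{and}\qquad\mu^2\bar h\,(\partial_t\bu+\bu\cdot\nabla\bu+\nabla p-\nu\Delta\bu),
\]
and both vanish. So $U^a$ solves (\ref{sys}) with a residual $r$ such that $\|r\|_0\le C\mu^3n(\mu t)$.

The difference $W=U-U^a$ satisfies the equation of Lemma \ref{zero}, with $g=0$ and
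\[
f=-r-\big(A(U,\partial)-A(U^a,\partial)\big)U^a-\e^{-1}\big(0,(\Gamma(U)-\Gamma(U^a))y^a\big).
\]
By (\ref{Ua}), $\|f\|_0\le C\mu\,n(\mu t)(\mu^2+\|W\|_0)$. Also $\|W(0)\|_0\le C\mu^2$. Lemma \ref{zero} and Proposition \ref{unif} give, as long as (\ref{B}) holds,
\begin{equation}\label{Werr}
\|W(t)\|_0\le C\mu^2\exp\Big(C\int_0^t\|\nabla U\|_\infty+C\int_0^{\mu t}n\Big).
\end{equation}

Let $\cK$ be a small ball centred at $\bar m$. Consider the largest subinterval of $[0,T/\mu]$, starting at $0$, on which (\ref{B}) holds and $\|\nabla U\|_\infty\le\Lambda\mu$. On it, Proposition \ref{unif} and (\ref{Werr}) give (\ref{I1}) with a constant $C_\Lambda$. By interpolation,
\begin{equation}\label{interp}
\|\mathcal Z\|_{s-1}\le C_\Lambda\,\mu^{1+1/s}.
\end{equation}
Therefore $\|\nabla U\|_\infty\le C_1\mu+C_\Lambda\mu^{1+1/s}$, where $C_1$ is independent of $\Lambda$ and is chosen so that $\|\nabla U(0)\|_\infty\le C_1\mu$. Take $\Lambda=2C_1$ and then $\mu_0$ small. All the conditions hold with a margin, so the subinterval is the whole of $[0,T/\mu]$.
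\end{proof}

\subsection{Convergence for all times}
\begin{theorem}\label{thG}
Let Assumption \ref{A} hold and $s\ge4$. Fix $\nu>0$, put $\e=\mu\nu\bar h/\bar\eta$, and let $\bu\in C([0,\infty),H^s)$ be any global solution of (\ref{INS}). Take initial data as in Theorem \ref{thI}. For small $\mu$, the solution of (\ref{cons})--(\ref{relax}) is global, it satisfies (\ref{I1}) on $[0,\infty)$, and it tends exponentially in $H^3$ to a constant equilibrium.
\end{theorem}

In particular this applies to every divergence free $\bu(0)\in H^s$ which is independent of $x_3$, with no restriction on the Reynolds number. The relativistic data need not be independent of $x_3$.

\begin{proof}
A global strong solution on the torus converges exponentially to its mean in $H^s$, see \cite{Tem}. So $n=\|\nabla\bu\|_{s-1}$ is integrable on $[0,\infty)$ and tends to zero. Apply Theorem \ref{thI} on $[0,T]$, with $T$ large. By (\ref{interp}), with the notation of Lemma \ref{decay},
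\[
|m_*-\bar m|\le C\mu,\qquad\|U(T/\mu)-U_*\|_3\le C\mu\,n(T)+C_T\,\mu^{1+1/s},
\]
where $C$ does not depend on $T$. The ratio $\e/\mu$ is fixed. Choosing first $T$ and then $\mu$, we make the last bound smaller than $\delta_1\e$. Lemma \ref{decay}, applied from time $T/\mu$ on, gives global existence and decay in $H^3$. It also gives (\ref{B}) for all times, and $\int_0^\infty\|\nabla U\|_\infty\,dt\le C$ uniformly in $\mu$. Proposition \ref{unif} and (\ref{Werr}) then yield (\ref{I1}) on $[0,\infty)$.
\end{proof}

\subsection{The Newtonian limit}\label{newton}
Now take $\chi=\e$, so that the pressure is $\e^2P(e)$, and use $t'=\e t$ as the time variable. In these units the speed of light is $1/\e$, the mass density is $e$, the velocity is $v/\e$ and the stress is $y/\e^2$. The viscosities are $\zeta$ and $\eta$. The relaxation times are $\e^2\tau_\Pi$ and $\e^2\tau_\pi$, the smallest order allowed by causality. We write $t$ for $t'$ from now on. The expected limit is
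\begin{equation}\label{CNS}
\begin{cases}
\partial_t\rho+\dv(\rho\bu)=0,\\
\rho(\partial_t\bu+\bu\cdot\nabla\bu)+\nabla(P(\rho)+z_\Pi)+\dv z_\pi=0,\\
z=(z_\Pi,z_\pi)=-\big(\zeta(\rho)\dv\bu,\ 2\eta(\rho)\dev{\nabla\bu}\big).
\end{cases}
\end{equation}
We use the weighted unknowns
\[
V=(V_e,V_y,V_v)=\e^{-1}(\chi e,y,v),\qquad V^a=(\rho,\e z,\bu).
\]

\begin{theorem}\label{thN}
Suppose that Assumption \ref{A} holds for all $\chi\in[0,\chi_0]$. Let $(\rho,\bu)\in C([0,T],H^6)$ be any solution of (\ref{CNS}) with $\rho$ taking values in $I$. If $\e$ and $\|V(0)-V^a(0)\|_3$ are small enough, then the solution of (\ref{cons})--(\ref{relax}) exists on $[0,T]$, and
\[
\sup_{[0,T]}\Big(\|e-\rho\|_3+\Big\|\frac v\e-\bu\Big\|_3\Big)+\Big(\int_0^T\Big\|\frac y{\e^2}-z\Big\|_3^2dt\Big)^{1/2}\le C\big(\e^2+\|V(0)-V^a(0)\|_3\big).
\]
\end{theorem}

\begin{proof}
\emph{Structure.} Solving (\ref{sysL}) for the time derivative gives
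\begin{equation}\label{sysN}
\partial_tV+\e^{-1}A(V,\partial)V+\e^{-2}\mathcal R(V)V_y=0 .
\end{equation}
Here $A=J^{-1}\B J$, and the symmetrizer is $S=J^T\Sigma^{-1}J$. These matrices and $\mathcal R$ are evaluated at $(e,y,v,\chi)=(V_e,\e V_y,\e V_v,\e)$. By Proposition \ref{propS} they are smooth in $(V,\e)$ up to $\e=0$. Write
\[
A=A^0+\e A',\qquad\mathcal R=\mathcal R^0+\e\mathcal R',\qquad S=S^0+\e S',
\]
where the superscript $0$ denotes the value at $\e=0$. Then
\[
S^0=\diag\Big(\frac{P'}e,\frac1{a_1},\frac{Id_5}{2b_0},e\,Id_3\Big),\qquad S^0\mathcal R^0=\iota\,\cD,\qquad S^0A^0(\kappa)=\begin{pmatrix}0&N^T\\N&0\end{pmatrix},
\]
with $N(\kappa)X=X_\Pi\kappa+X_\pi\kappa$. So $S^0A^0$ has constant coefficients. The $e$ row of $A^0$ vanishes, its $v$ rows act only on $y$, and $\mathcal R^0$ has only $y$ rows. Below, the subscript $*$ denotes the $e$ and $v$ components.

Let $W=V-V^a$. We work on an interval where $\|W\|_3\le\delta_3$. Here $\delta_3\le1$ is so small that $V_e$ stays in a compact subset of $I$.

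\emph{Zero order estimate.} The operator $\cS=S^0+\e\Op(S')$ is uniformly positive for small $\e$. By (\ref{sysN}), both $\partial_tV_e$ and $\e\,\partial_tV$ are bounded by $C(1+\e^{-1}|V_y|)$. Since $V^a_y=O(\e)$, the norm of $\partial_t\cS$ is at most $C(1+\e^{-1}\|W_y\|_3)$. For any $Z$,
\[
\e^{-1}(\cS Z,A(V,\partial)Z)_0=\e^{-1}(Z,S^0A^0(\partial)Z)_0+(S^0Z,A'(V,\partial)Z)_0+(\Op(S')Z,A(V,\partial)Z)_0 .
\]
The first term vanishes. The sum of the other two is $O(\|Z\|_0^2)$ by Lemma \ref{calc}, because $S^0A'+S'A=\e^{-1}(SA-S^0A^0)$ is symmetric. Moreover
\[
\e^{-2}(\cS Z,\mathcal RZ_y)_0\ge c\e^{-2}\|Z_y\|_0^2-C\e^{-1}\|Z\|_0\|Z_y\|_0 .
\]
Hence, if $\partial_tZ+\e^{-1}A(V,\partial)Z+\e^{-2}\mathcal R(V)Z_y=f$, Young's inequality gives
\begin{equation}\label{linN}
\frac d{dt}(\cS Z,Z)_0+\frac c{\e^2}\|Z_y\|_0^2\le C\big(1+\e^{-1}\|W_y\|_3\big)\|Z\|_0^2+C\|Z\|_0\|f_*\|_0+C\e^2\|f_y\|_0^2 .
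\end{equation}

\emph{Consistency.} Insert $(e,y,v)=(\rho,\e^2z,\e\bu)$ in (\ref{proj}) and (\ref{relax}). The terms of order $\e$ cancel in the energy equation and in the relaxation equations, and the terms of order $\e^2$ cancel in the momentum equation. These cancellations are the three lines of (\ref{CNS}). In each equation the remainder is smaller by a factor $\e^2$. It is estimated in $H^3$, as $\partial_tz\in C([0,T],H^3)$.

So the residual in (\ref{sysL}) is $O(\e^4)$ in the $e$ and $v$ rows, and $O(\e^3)$ in the $y$ rows. To pass to (\ref{sysN}) we multiply by $\e^{-2}J^{-1}(L^0)^{-1}$, and $J^{-1}(L^0)^{-1}$ is diagonal up to $O(\e)$. The residual $r$ of $V^a$ in (\ref{sysN}) therefore satisfies
\[
\|r_*\|_3+\e\|r_y\|_3\le C\e^2 .
\]

\emph{Higher order estimates.} For $|\alpha|\le3$, the function $Z=\partial^\alpha W$ solves the linear equation above with
\begin{align*}
f={}&-\partial^\alpha\Big(r+\e^{-1}\big(A(V,\partial)-A(V^a,\partial)\big)V^a+\e^{-2}\big(\mathcal R(V)-\mathcal R(V^a)\big)V^a_y\Big)\\
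&-\e^{-1}[\partial^\alpha,A(V,\partial)]W-\e^{-2}[\partial^\alpha,\mathcal R(V)]W_y .
\end{align*}
We have $\|V^a\|_4\le C$ and $\|V^a_y\|_4\le C\e$. The structure of the rows of $A^0$ and $\mathcal R^0$, and the product inequalities in $H^3$, give
\[
\|f_*\|_0\le C\big(\e^2+\|W\|_3+\e^{-1}\|W_y\|_3\big),\qquad\e\|f_y\|_0\le C\big(\e^2+\|W\|_3+\e^{-1}\|W_y\|_{|\alpha|-1}\big).
\]
The last term is absent for $\alpha=0$. Multiply (\ref{linN}) by $\vartheta^{|\alpha|}$ and sum over $\alpha$. For small $\vartheta$, the term $\e^{-2}\|W_y\|_{|\alpha|-1}^2$ is absorbed by the dissipation of lower order. Once $\vartheta$ is fixed, the terms bounded by $C\e^{-1}\|W_y\|_3\|W\|_3$ are handled by Young's inequality. Thus $\cE=\sum_\alpha\vartheta^{|\alpha|}(\cS\partial^\alpha W,\partial^\alpha W)_0$, which is equivalent to $\|W\|_3^2$, satisfies
\[
\frac{d\cE}{dt}+\frac c{\e^2}\|W_y\|_3^2\le C\cE+C\e^4 .
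\]
Since $\e^{-1}W_y=y/\e^2-z$, Gronwall's inequality gives the stated estimate. It also gives $\|W\|_3\le\delta_3/2$ when $\e$ and $\|W(0)\|_3$ are small, so the solution extends to $[0,T]$.
\end{proof}

\section{Conclusions and perspectives}\label{concl}
We have derived the relativistic Euler equations with their viscous correction, and the incompressible and compressible Navier--Stokes equations, from the Israel--Stewart system. Only the linear stability and causality conditions were used, and the limit flows may be arbitrarily large. The argument shows that the conservative-dissipative form is needed only at equilibrium, provided that the symmetrizer departs from it no faster than the relaxing variables.

Our results concern smooth periodic flows of a barotropic fluid, whose viscous stress is small compared with the enthalpy. We have not treated baryon number, heat conduction or the coupling to gravity. It would also be interesting to allow acoustic waves of the same size as the velocity in Theorem \ref{thI}, and to follow the limit of Theorem \ref{thE} past the formation of shocks.

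\begin{thebibliography}{99}\small
\bibitem{BDHNR} F.~S. Bemfica, M.~M. Disconzi, V. Hoang, J. Noronha, M. Radosz, Nonlinear constraints on relativistic fluids far from equilibrium, Phys. Rev. Lett. 126 (2021), 222301.
\bibitem{BDN} F.~S. Bemfica, M.~M. Disconzi, J. Noronha, Causality of the Einstein--Israel--Stewart theory with bulk viscosity, Phys. Rev. Lett. 122 (2019), 221602.
\bibitem{BMW} S. Bhattacharyya, S. Minwalla, S.~R. Wadia, The incompressible non-relativistic Navier--Stokes equation from gravity, JHEP 08 (2009), 059.
\bibitem{BN} R. Bianchini, R. Natalini, Convergence of a vector BGK approximation for the incompressible Navier--Stokes equations, arXiv preprint, May 2017.
\bibitem{BHN} S. Bianchini, B. Hanouzet, R. Natalini, Asymptotic behavior of smooth solutions for partially dissipative hyperbolic systems with a convex entropy, Comm. Pure Appl. Math. 60 (2007), 1559--1622.
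\bibitem{Cal} A.~P. Calder\'on, Commutators of singular integral operators, Proc. Nat. Acad. Sci. USA 53 (1965), 1092--1099.
\bibitem{CSBDN} I. Cordeiro, E. Speranza, F.~S. Bemfica, M.~M. Disconzi, J. Noronha, Nonlinear causality and strong hyperbolicity of Einstein--Israel--Stewart theories of transient relativistic fluid dynamics, arXiv:2607.05639.
\bibitem{CG} J.-F. Coulombel, T. Goudon, The strong relaxation limit of the multidimensional isothermal Euler equations, Trans. Amer. Math. Soc. 359 (2007), 637--648.
\bibitem{DNMR} G.~S. Denicol, H. Niemi, E. Moln\'ar, D.~H. Rischke, Derivation of transient relativistic fluid dynamics from the Boltzmann equation, Phys. Rev. D 85 (2012), 114047.
\bibitem{Dis} M.~M. Disconzi, Recent developments in mathematical aspects of relativistic fluids, Living Rev. Relativ. 27 (2024), 6.
\bibitem{DHR} M.~M. Disconzi, V. Hoang, M. Radosz, Breakdown of smooth solutions to the M\"uller--Israel--Stewart equations of relativistic viscous fluids, Lett. Math. Phys. 113 (2023), 55.
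\bibitem{FO} I. Fouxon, Y. Oz, Conformal field theory as microscopic dynamics of incompressible Euler and Navier--Stokes equations, Phys. Rev. Lett. 101 (2008), 261602.
\bibitem{FL} K.~O. Friedrichs, P.~D. Lax, On symmetrizable differential operators, Proc. Sympos. Pure Math. 10 (1967), 128--137.
\bibitem{Ger} R. Geroch, Relativistic theories of dissipative fluids, J. Math. Phys. 36 (1995), 4226--4241.
\bibitem{HL} W.~A. Hiscock, L. Lindblom, Stability and causality in dissipative relativistic fluids, Ann. Phys. 151 (1983), 466--496.
\bibitem{IS} W. Israel, J.~M. Stewart, Transient relativistic thermodynamics and kinetic theory, Ann. Phys. 118 (1979), 341--372.
\bibitem{KNOR} H.-O. Kreiss, G.~B. Nagy, O.~E. Ortiz, O.~A. Reula, Global existence and exponential decay for hyperbolic dissipative relativistic fluid theories, J. Math. Phys. 38 (1997), 5272--5279.
\bibitem{LY} C. Lattanzio, W.-A. Yong, Hyperbolic-parabolic singular limits for first-order nonlinear systems, Comm. Partial Differential Equations 26 (2001), 939--964.
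\bibitem{LDN} A. Lerman, M.~M. Disconzi, J. Noronha, Local well-posedness and singularity formation in non-Newtonian compressible fluids, arXiv:2307.09611.
\bibitem{Lin} L. Lindblom, The relaxation effect in dissipative relativistic fluid theories, Ann. Phys. 247 (1996), 1--18.
\bibitem{Maj} A. Majda, Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables, Springer, 1984.
\bibitem{Met08} G. M\'etivier, Para-differential Calculus and Applications to the Cauchy Problem for Nonlinear Systems, Edizioni della Normale, 2008.
\bibitem{Met14} G. M\'etivier, $L^2$ well-posed Cauchy problems and symmetrizability of first order systems, J. \'Ec. polytech. Math. 1 (2014), 39--70.
\bibitem{Mul} I. M\"uller, Zum Paradoxon der W\"armeleitungstheorie, Z. Phys. 198 (1967), 329--344.
\bibitem{Ols} T.~S. Olson, Stability and causality in the Israel--Stewart energy frame theory, Ann. Phys. 199 (1990), 18--36.
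\bibitem{PW} Y.-J. Peng, V. Wasiolek, Parabolic limit with differential constraints of first-order quasilinear hyperbolic systems, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016), 1103--1130.
\bibitem{SK} Y. Shizuta, S. Kawashima, Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation, Hokkaido Math. J. 14 (1985), 249--275.
\bibitem{Tay} M.~E. Taylor, Pseudodifferential Operators and Nonlinear PDE, Birkh\"auser, 1991.
\bibitem{Tem} R. Temam, Navier--Stokes Equations and Nonlinear Functional Analysis, 2nd ed., SIAM, 1995.
\bibitem{YY} Z. Yang, W.-A. Yong, Validity of the Chapman--Enskog expansion for a class of hyperbolic relaxation systems, J. Differential Equations 258 (2015), 2745--2766.
\bibitem{Yon} W.-A. Yong, Singular perturbations of first-order hyperbolic systems with stiff source terms, J. Differential Equations 155 (1999), 89--132.
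\bibitem{Yon14} W.-A. Yong, Newtonian limit of Maxwell fluid flows, Arch. Ration. Mech. Anal. 214 (2014), 913--922.
\end{thebibliography}

\end{document}
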